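# Dynamics of cancer recurrence through a single supermartingale

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tumor that shrinks under therapy may recur because its cells acquire resistance mutations. Foo and Leder modeled this by a two-type branching process. They proved that, for a large initial population, both cell types follow their mean paths uniformly on the time scale of extinction of the sensitive cells. We give a short proof of this theorem. One quadratic supermartingale controls the paths on the whole half-line, so no second moments need to be computed and the random extinction time enters by substitution. The same estimate yields their results on the crossover time, the turnaround time and the mean resistant population.

## 1. Introduction

Under an effective drug, a population of sensitive cancer cells declines toward extinction. While it declines, it may produce resistant mutants whose descendants grow despite treatment. The tumor then shrinks, changes composition and regrows. To locate these events in time, one needs to approximate both populations over an interval whose length is random and grows with the initial tumor size.

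Stochastic models of drug resistance in cancer go back to Goldie and Coldman [5]. For a single subcritical population, Jagers, Klebaner and Sagitov [7] found the finite-dimensional limits of the path to extinction. Foo and Leder [3] added the resistant cells and proved an approximation that is uniform in time. This is the main theorem of their paper (Theorem 3 there), and it underlies their study of the crossover and turnaround times. Foo, Leder and Zhu [4] later allowed random mutant fitness and studied the fluctuations of the crossover time. For the recurrence time, Hanagal, Leder and Wang [6] obtained large deviations, and Leder, Sun, Wang and Zhang [9] obtained a rate of convergence.

The proof of the main theorem in [3] has three stages. Second and mixed moments of the two populations are computed by partitioning time and summing over mutant clones. These moments are inserted into Doob's inequality on a deterministic interval, with an integral remainder estimated separately. A comparison of different time scales then makes the estimate uniform enough to apply at the extinction time.

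Here we replace all three stages with one generator inequality. If each sensitive cell is counted as a suitable small fraction of a resistant cell, the weighted population has the same drift as a one-type branching process, and its rate of squared jumps is bounded by a multiple of its size. For any such quantity, the squared error plus a multiple of the quantity itself becomes a nonnegative supermartingale after discounting. This gives a bound valid at all times simultaneously, and hence at any random time.

The tools are classical. Weighting types by an eigenvector of the mean matrix is standard for multitype branching processes [1, Chapter V], and Barbour, Hamza, Kaspi and Klebaner [2] use it for approximations over logarithmically long intervals. Bounding a path by a nonnegative supermartingale is the method of Ville [11] and Kushner [8]. Our contribution is the choice of supermartingale for this problem and the short proof that results.

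Section 2 sets up the model. Section 3 contains the path approximation and its consequences, and Section 4 treats the mean resistant population. Section 5 is a summary, and the deferred proofs are in Section 6. The complete proof of the main theorem consists of (2.3), Sections 6.1 and 6.2, and the two inequalities following Theorem 1.

All limits are taken as $x\to\infty$. We write $X_x=O_P(a_x)$ if $\lim_{K\to\infty}\limsup_{x}\mathbb P(|X_x|>Ka_x)=0$, and $a_x\sim b_x$ if $a_x/b_x\to1$. The symbol $\Rightarrow$ denotes convergence in distribution.

## 2. Model and previous work

We use the model of [3]. Let $Z_0(t)$ and $Z_1(t)$ count the sensitive and resistant cells. The Markov chain $Z=(Z_0,Z_1)$ starts at $(x,0)$, where $x$ is a positive integer. From the state $z=(z_0,z_1)$ it makes the following jumps.

| Jump | Rate |
|---|---|
| $(+1,0)$ | $r_0z_0$ |
| $(-1,0)$ | $d_0z_0$ |
| $(0,+1)$ | $r_1z_1+\mu_xz_0$ |
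| $(0,-1)$ | $d_1z_1$ |

Here $r=d_0-r_0>0$, $\lambda_1=r_1-d_1>0$ and $\mu_x=\mu x^{-\alpha}$, with $\mu>0$ and $\alpha\in[0,1)$. The rates are linear, so the chain does not explode. Put

$$
\kappa=\kappa_x=\frac{\mu_x}{\lambda_1+r}.
$$

The means $m_i(t)=\mathbb EZ_i(t)$ solve $m_0'=-rm_0$ and $m_1'=\lambda_1m_1+\mu_xm_0$. Therefore

$$
m_0(t)=xe^{-rt},\qquad m_1(t)=\kappa x\,(e^{\lambda_1t}-e^{-rt}).\tag{2.1}
$$

Let $T_x$ be the extinction time of $Z_0$, and let $\delta_x=T_x-r^{-1}\log x$. For a single ancestor, the survival probability is [1, Section III.5]

$$
\mathbb P(T_1>t)=\frac{r}{d_0e^{rt}-r_0}.\tag{2.2}
$$

The $x$ initial families are independent. So for fixed $s\in\mathbb R$ and large $x$,

$$
\mathbb P(\delta_x\le s)=\Big(1-\frac{r}{d_0xe^{rs}-r_0}\Big)^x\longrightarrow\exp(-ce^{-rs}),\qquad c=\frac r{d_0}.\tag{2.3}
$$

Thus $r\delta_x\Rightarrow\eta+\log c$, where $\eta$ is standard Gumbel. This is the limit that [3] quotes from Pakes [10]. (The constant $c$ is printed in [3] with denominator $r_0$, but (2.2) gives $d_0$.) The main theorem needs only the consequence $\delta_x=O_P(1)$.

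## 3. Paths of escape

Write $q(z,z')$ for the jump rates. For a function $f$ on the state space, define its drift and its rate of squared jumps by

$$
Lf(z)=\sum_{z'}q(z,z')\big(f(z')-f(z)\big),\qquad
Qf(z)=\sum_{z'}q(z,z')\big(f(z')-f(z)\big)^2.
$$

We begin with a maximal inequality on the half-line.

**Lemma 1.** *Suppose that $f\ge0$, $Lf=\gamma f$ and $Qf\le Cf$ for constants $\gamma\in\mathbb R$ and $C>0$, and that $y=f(Z(0))>0$. If $\theta\ge\gamma$ and $2\theta>\gamma$, then for every $K>0$,*

$$
\mathbb P\Big(\sup_{t\ge0}e^{-\theta t}\big|f(Z(t))-ye^{\gamma t}\big|>K\sqrt y\Big)\le\frac{C}{(2\theta-\gamma)K^2}.
$$

Applying this to $f=z_0$ and to $f=z_1+\kappa z_0$ controls both populations.

**Lemma 2.** *For each fixed real $\beta<r/2$,*

$$
\begin{aligned}
\text{(i)}\quad &S_0(\beta):=\sup_{t\ge0}e^{\beta t}|Z_0(t)-m_0(t)|=O_P(x^{1/2}),\\
\text{(ii)}\quad &S_1:=\sup_{t\ge0}e^{-\lambda_1t}|Z_1(t)-m_1(t)|=O_P(x^{(1-\alpha)/2}).
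\end{aligned}
$$

The two lemmas are proved in Sections 6.1 and 6.2.

We can now prove the main theorem. In its statement, $m_i(uT_x)$ is the deterministic function (2.1) evaluated at a random time. It is written $\phi_i(u,T_x-\frac1r\log x)$ in [3].

**Theorem 1** (Foo and Leder [3, Theorem 3], with rates). *For $a\in[0,1)$ and $\alpha\in[0,1)$,*

$$
\begin{aligned}
\text{(i)}\quad&\sup_{u\in[0,a]}x^{u-1}\,|Z_0(uT_x)-m_0(uT_x)|=O_P\big(x^{-(1-a)^2/2}\big),\\
\text{(ii)}\quad&\sup_{u\in[0,1]}x^{\alpha-1-\lambda_1u/r}\,|Z_1(uT_x)-m_1(uT_x)|=O_P\big(x^{-(1-\alpha)/2}\big).
\end{aligned}
$$

*In particular, both suprema tend to zero in probability.*

*Proof.* Take $\beta=ar/2$, and substitute $t=uT_x=u(r^{-1}\log x+\delta_x)$ in the definitions of $S_0(\beta)$ and $S_1$. For $u\in[0,a]$,

$$
x^{u-1}|Z_0(uT_x)-m_0(uT_x)|
\le x^{u(1-a/2)-1}e^{-\beta u\delta_x}S_0(\beta)
\le x^{-(1-a)^2/2}\,e^{r|\delta_x|}\,\frac{S_0(\beta)}{\sqrt x}.
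$$

For $u\in[0,1]$,

$$
x^{\alpha-1-\lambda_1u/r}|Z_1(uT_x)-m_1(uT_x)|\le x^{\alpha-1}e^{\lambda_1|\delta_x|}S_1.
$$

The final bounds do not depend on $u$. Lemma 2 and $\delta_x=O_P(1)$ finish the proof. ∎

These inequalities hold path by path, so it does not matter that $uT_x$ is not a stopping time. Weak convergence also follows, with no separate tightness argument.

**Corollary 2** ([3, Corollary 4]). *For $0<a<b<1$, as processes in $u\in[a,b]$ with the Skorokhod topology,*

$$
\big(x^{u-1}Z_0(uT_x),\ x^{\alpha-1-\lambda_1u/r}Z_1(uT_x)\big)
\Rightarrow
\Big(e^{-u(\eta+\log c)},\ \frac{\mu}{\lambda_1+r}e^{(\lambda_1u/r)(\eta+\log c)}\Big).
$$

*Proof.* By Theorem 1 we may replace each $Z_i$ by $m_i$. The pair becomes

$$
\Big(e^{-ru\delta_x},\ \frac{\mu}{\lambda_1+r}e^{\lambda_1u\delta_x}\big(1-e^{-(\lambda_1+r)uT_x}\big)\Big).
$$

The last factor tends to $1$ in probability, uniformly in $u\ge a$. Without that factor, the pair is the image of $\delta_x$ under a fixed continuous map from $\mathbb R$ to $C([a,b],\mathbb R^2)$. Now apply (2.3). ∎

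For the rest of this section let $\alpha\in(0,1)$, so that $\kappa\to0$, and put $m=m_0+m_1$. Both recurrence times below are controlled by one relative error.

**Lemma 3.** *We have*

$$
\Delta_x:=\sup_{t\ge0}\frac{|Z_0(t)-m_0(t)|+|Z_1(t)-m_1(t)|}{m(t)}=O_P\big(x^{-(1-\alpha)/2}\big).
$$

The proof is in Section 6.3.

### 3.1. Crossover time

The resistant cells first match the sensitive cells in number at $\xi=\inf\{t>0:Z_1(t)\ge Z_0(t)\}$. The mean paths cross at

$$
\tilde t=\frac{1}{\lambda_1+r}\log\Big(1+\frac1\kappa\Big).
$$

**Theorem 3.** *We have $\xi-\tilde t=O_P(x^{-(1-\alpha)/2})$. In particular, with $\tilde u=\tilde t/T_x$, the difference $\xi/T_x-\tilde u$ tends to zero in probability.*

The second statement is Theorem 5 of [3]. Finer results on the fluctuations of the crossover time are in [4]. Our proof is in Section 6.4.

### 3.2. Turnaround time

Let $\tau$ be the set of times $t\ge0$ at which $Z_0(t)+Z_1(t)$ is smallest. It is nonempty because the population takes nonnegative integer values. For large $x$, the mean $m$ is smallest at the positive time

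$$
t^*=\frac1{\lambda_1+r}\log\frac{r(1-\kappa)}{\lambda_1\kappa}.
$$

**Theorem 4.** *We have $\sup_{t\in\tau}|t-t^*|=O_P(x^{-(1-\alpha)/4})$. In particular, with $u^*=t^*/T_x$ and any $\varepsilon>0$,*

$$
\mathbb P\big(\tau/T_x\subset[u^*-\varepsilon,u^*+\varepsilon]\big)\to1.
$$

The second statement is Theorem 6 of [3], which locates the turnaround to within $o(\log x)$ in unscaled time. The first shows that the error in unscaled time tends to zero. The proof is in Section 6.5.

## 4. Mean of $Z_1(vT_x)$

The path estimate also gives Theorem 2 and Proposition 1 of [3], without the analysis of generating functions used there for the asymptotics.

**Theorem 5.** *Let $v>0$ and $p=\lambda_1v/r$. If $p<1$, then*

$$
\mathbb EZ_1(vT_x)\sim x^{1+p-\alpha}\,\frac{\mu c^p\,\Gamma(1-p)}{\lambda_1+r}.
$$

*If $p\ge1$, then $\mathbb EZ_1(vT_x)=\infty$ for every $x$.*

The proof is in Section 6.6.

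## 5. Summary

The quantities $Z_0$ and $Z_1+\kappa Z_0$ satisfy the same drift and jump conditions as one-type branching processes started from $x$ and $\kappa x$. One supermartingale bounds their discounted errors, for all time, at the order of the square roots of these initial values. The hypothesis $\alpha<1$ says exactly that $\kappa x\to\infty$. The path approximation then follows by substitution, and the crossover and turnaround times follow from the shape of the mean paths.

## 6. Proof of main results

### 6.1. Proof of Lemma 1

Set $B=C/(2\theta-\gamma)$ and

$$
D(t,z)=f(z)-ye^{\gamma t},\qquad V(t,z)=e^{-2\theta t}\big(D(t,z)^2+Bf(z)\big)\ge0.
$$

Since $(\partial_t+L)D=\gamma D$, expanding the square gives $(\partial_t+L)D^2=2\gamma D^2+Qf$. Hence

$$
(\partial_t+L)V=e^{-2\theta t}\big[\,2(\gamma-\theta)D^2+Qf-Cf\,\big]\le0.\tag{6.1}
$$

Let $\sigma=\inf\{t:V(t,Z(t))>K^2y\}$. The event in the lemma implies $\sigma<\infty$. Let $\zeta_n$ be the smaller of $n$ and the time of the $n$th jump. Up to time $\zeta_n$ the chain stays in a fixed finite set, so Dynkin's formula applies. By right-continuity, $V\ge0$ and (6.1),

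$$
K^2y\,\mathbb P(\sigma\le\zeta_n)\le\mathbb EV\big(\sigma\wedge\zeta_n,Z(\sigma\wedge\zeta_n)\big)\le V(0,Z(0))=By.
$$

Since $\zeta_n\uparrow\infty$, we obtain $\mathbb P(\sigma<\infty)\le B/K^2$. ∎

### 6.2. Proof of Lemma 2

For $f=z_0$ we have $Lf=-rf$, $Qf=(r_0+d_0)f$ and $y=x$. Lemma 1 with $\gamma=-r$ and $\theta=-\beta>-r/2$ gives (i).

For $f=z_1+\kappa z_0$ we have $y=\kappa x$. Using $\mu_x=(\lambda_1+r)\kappa$,

$$
\begin{aligned}
Lf&=\lambda_1z_1+\mu_xz_0-r\kappa z_0=\lambda_1f,\\
Qf&=(r_1+d_1)z_1+\big[\lambda_1+r+\kappa(r_0+d_0)\big]\kappa z_0\le Cf.
\end{aligned}
$$

Here $C$ can be chosen independently of $x$, because $\kappa$ is bounded. By (2.1),

$$
Z_1(t)-m_1(t)=\big(f(Z(t))-\kappa xe^{\lambda_1t}\big)-\kappa\big(Z_0(t)-m_0(t)\big).
$$

Apply Lemma 1 with $\theta=\gamma=\lambda_1$ to the first term, and (i) with $\beta=-\lambda_1$ to the second. This gives

$$
S_1=O_P(\sqrt{\kappa x})+O_P(\kappa\sqrt x)=O_P(x^{(1-\alpha)/2}).\qquad∎
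$$

The proof of Theorem 1 is now complete. The remaining subsections prove the other results.

### 6.3. Proof of Lemma 3

Take $x$ large enough that $\kappa\le1/2$. By (2.1),

$$
m(t)=(1-\kappa)xe^{-rt}+\kappa xe^{\lambda_1t}.\tag{6.2}
$$

Thus $m(t)\ge\kappa xe^{\lambda_1t}$. The inequality of arithmetic and geometric means also gives $m(t)\ge x\sqrt\kappa\,e^{-\beta t}$, where $\beta=(r-\lambda_1)/2<r/2$. By Lemma 2,

$$
\Delta_x\le\frac{S_0(\beta)}{x\sqrt\kappa}+\frac{S_1}{\kappa x}=O_P\big(x^{-(1-\alpha)/2}\big).\qquad∎
$$

### 6.4. Proof of Theorem 3

For $t>0$ let

$$
\ell(t)=\log\frac{m_1(t)}{m_0(t)}=\log\kappa+\log\big(e^{(\lambda_1+r)t}-1\big).
$$

Then $\ell(\tilde t)=0$ and $\ell'\ge\lambda_1+r$. Since $(m_1-m_0)/m=\tanh(\ell/2)$,

$$
\Big|\frac{Z_1(t)-Z_0(t)}{m(t)}-\tanh\frac{\ell(t)}2\Big|\le\Delta_x.
$$

On the event $\{\Delta_x<1\}$, put $h=2\operatorname{artanh}(\Delta_x)/(\lambda_1+r)$. The last display shows that $Z_1(t)<Z_0(t)$ for $0<t<\tilde t-h$, and that $Z_1(t)>Z_0(t)$ for $t>\tilde t+h$. Hence $|\xi-\tilde t|\le h$, and Lemma 3 gives the rate. The second statement follows because $T_x\to\infty$ in probability. ∎

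### 6.5. Proof of Theorem 4

As in [3], we use the growth of the mean away from its minimum. Let $\rho=\min(r,\lambda_1)$ and take $x$ large. By (6.2), $m''(t)\ge\rho^2m(t)\ge\rho^2m(t^*)$. Since $m'(t^*)=0$,

$$
m(t)\ge m(t^*)\big(1+\tfrac12\rho^2(t-t^*)^2\big).
$$

Every $t\in\tau$ satisfies

$$
(1-\Delta_x)m(t)\le Z_0(t)+Z_1(t)\le Z_0(t^*)+Z_1(t^*)\le(1+\Delta_x)m(t^*).
$$

On $\{\Delta_x<1\}$, these two displays give

$$
\sup_{t\in\tau}(t-t^*)^2\le\frac{4\Delta_x}{\rho^2(1-\Delta_x)}.
$$

Lemma 3 gives the rate, and division by $T_x$ gives the second statement. ∎

### 6.6. Proof of Theorem 5

We start, as in [3], by conditioning on the whole path of $Z_0$. Mutations then form a Poisson process with intensity $\mu_xZ_0(s)$, and a clone of age $t$ has mean size $e^{\lambda_1t}$. Therefore

$$
x^{\alpha-1-p}\,\mathbb EZ_1(vT_x)=\mu\,\mathbb E\big[e^{pr\delta_x}I_x\big],
\qquad
I_x=\frac1x\int_0^{vT_x}e^{-\lambda_1s}Z_0(s)\,ds.\tag{6.3}
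$$

Suppose that $p<1$. Lemma 2(i) with $\beta=0$, together with $T_x\to\infty$ in probability, shows that $I_x\to1/(\lambda_1+r)$ in probability. By (2.3),

$$
e^{pr\delta_x}I_x\Rightarrow\frac{c^pe^{p\eta}}{\lambda_1+r}.
$$

Since $e^{-\eta}$ is standard exponential, $\mathbb Ee^{p\eta}=\Gamma(1-p)$. It remains to check uniform integrability.

Markov's inequality gives $\mathbb P(T_x>t)\le xe^{-rt}$, so $\mathbb P(e^{r\delta_x}>w)\le1/w$ for $w\ge1$. Hence $e^{pr\delta_x}$ is bounded in $L^k$, uniformly in $x$, whenever $1<k<1/p$.

Next, $I_x\le\sup_tZ_0(t)/(\lambda_1x)$. The jump chain of $Z_0$ is a simple random walk with negative drift, stopped at zero. The gambler's ruin formula gives

$$
\mathbb P\Big(\sup_tZ_0(t)\ge x+n\Big)\le(r_0/d_0)^n,\qquad n\ge1.
$$

So $I_x$ is bounded in $L^k$, uniformly in $x$, for every finite $k$. By Hölder's inequality, $e^{pr\delta_x}I_x$ is bounded in $L^k$ for some $k>1$. This proves uniform integrability and the asymptotic formula.

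Now suppose that $p\ge1$. On $\{T_x>1\}$ we have $I_x\ge x^{-1}\int_0^{v\wedge1}e^{-\lambda_1s}\,ds$, which is a positive constant for fixed $x$. By (2.2), $\mathbb P(T_x>t)\ge\mathbb P(T_1>t)\ge ce^{-rt}$. Hence $\mathbb E[e^{prT_x};\,T_x>1]=\infty$, and the expectation in (6.3) is infinite. ∎

## References

[1] Athreya, K. B. and Ney, P. E. (1972). *Branching Processes.* Springer, New York.

[2] Barbour, A. D., Hamza, K., Kaspi, H. and Klebaner, F. C. (2015). Escape from the boundary in Markov population processes. *Adv. in Appl. Probab.* **47**. arXiv:1312.5788.

[3] Foo, J. and Leder, K. (2013). Dynamics of cancer recurrence. *Ann. Appl. Probab.* **23** 1437–1468. arXiv:1307.5179.

[4] Foo, J., Leder, K. and Zhu, J. (2014). Escape times for branching processes with random mutational fitness effects. *Stochastic Process. Appl.* **124** 3661–3697.

[5] Goldie, J. H. and Coldman, A. J. (1979). A mathematic model for relating the drug sensitivity of tumors to their spontaneous mutation rate. *Cancer Treat. Rep.* **63** 1727–1733.

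[6] Hanagal, P., Leder, K. and Wang, Z. (2022). Large deviations of cancer recurrence timing. *Stochastic Process. Appl.* **147**. arXiv:2012.06648.

[7] Jagers, P., Klebaner, F. C. and Sagitov, S. (2007). Markovian paths to extinction. *Adv. in Appl. Probab.* **39** 569–587.

[8] Kushner, H. J. (1967). *Stochastic Stability and Control.* Academic Press, New York.

[9] Leder, K., Sun, R., Wang, Z. and Zhang, X. (2024). Parameter estimation from single patient, single time-point sequencing data of recurrent tumors. arXiv:2403.13081.

[10] Pakes, A. G. (1989). Asymptotic results for the extinction time of Markov branching processes allowing emigration, I. Random walk decrements. *Adv. in Appl. Probab.* **21** 243–269.

[11] Ville, J. (1939). *Étude critique de la notion de collectif.* Gauthier-Villars, Paris.
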